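\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof of acylindricity for actions on CAT(0) cube complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Martin in dimension $2$ and to Genevois in general, that a weakly acylindrical action on a hyperbolic CAT(0) cube complex is acylindrical. It consists of a count of the possible images of a hyperplane, followed by one application of the thinness of quadrilaterals, and it comes with explicit constants. The same count proves, in every finite dimension, Martin's theorem that the weak WPD condition implies the WPD condition for strongly contracting elements.
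\end{abstract}

\medskip

The notion of acylindricity goes back to the work of Sela on splittings of groups \cite{Sela}, and owes its present form to Bowditch \cite{Bowditch}. For a group $G$ acting by isometries on a metric space $X$, points $x,y\in X$ and $r\geq 0$, consider the \textit{coarse stabiliser}
$$S_r(x,y):=\{h\in G ~|~ d(x,hx)\leq r \mbox{ and } d(y,hy)\leq r\}.$$
The action is \textit{acylindrical} if to each $r\geq 0$ one can assign numbers $L(r),N(r)$ so that $|S_r(x,y)|\leq N(r)$ whenever $d(x,y)\geq L(r)$. Such actions on hyperbolic spaces have many algebraic consequences \cite{Osin}, but they are hard to recognise when the space is not locally compact. What one can usually compute is the subgroup $S_0(x,y)$, which led Martin \cite{Martin} to isolate the following condition.

\begin{definition*}[weak acylindricity]
The action is \textit{weakly acylindrical}, with constants $L$ and $N$, if $|S_0(x,y)|\leq N$ whenever $d(x,y)\geq L$.
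\end{definition*}

Martin proved that the two conditions agree on hyperbolic CAT(0) square complexes \cite[Theorem A]{Martin}, and applied this to the generalised Higman groups. Genevois extended the result to all dimensions \cite[Theorem 8.33]{GenevoisConing}, and Martin--Przytycki obtained an analogue for two-dimensional piecewise hyperbolic CAT($-1$) complexes \cite{MartinPrzytycki}. The purpose of this article is to give a simpler proof of the cubical theorem, in the following quantitative form. As usual, groups act on cube complexes by isometries that send cubes to cubes.

\begin{thmA}
Every weakly acylindrical action on a hyperbolic CAT(0) cube complex is acylindrical.

More precisely, suppose that the complex is $\delta$-hyperbolic of dimension $D$ and that the action is weakly acylindrical with constants $L,N$. Fix an integer $\ell>\max(L,4\delta)$. Then for every integer $r\geq 0$ one can take
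$$L(r)=D(2r+\ell+4),\qquad N(r)=D^2(2r+1)^2N.$$
\end{thmA}

Here $D$ is automatically finite, since cubes of large dimension contain large flat triangles. We use the CAT(0) metric throughout. It is bi-Lipschitz equivalent to the $\ell_1$-metric, so the first assertion holds for both.

The second main result of \cite{Martin} concerns a single element $g\in G$ with quasi-isometrically embedded orbits. Such an element is \textit{strongly contracting} if, for some orbit $O=\langle g\rangle o$, the balls disjoint from $O$ have closest-point projections to $O$ of uniformly bounded diameter.

\begin{definition*}[WPD and weak WPD conditions]
The element $g$ satisfies the \textit{WPD condition} if to each $r\geq 0$ one can assign integers $m(r),N(r)\geq 0$ so that $|S_r(x,g^{m(r)}x)|\leq N(r)$ for all $x\in X$. It satisfies the \textit{weak WPD condition}, with constants $m$ and $N$, if $|S_0(x,g^mx)|\leq N$ for all $x\in X$.
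\end{definition*}

For square complexes, the next statement is \cite[Theorem E]{Martin}, apart from the value of $N(r)$.

\begin{thmB}
Let $G$ act on a CAT(0) cube complex of finite dimension $D$. If a strongly contracting element of $G$ satisfies the weak WPD condition with constants $m,N$, then it satisfies the WPD condition, with $N(r)=D^4(2r+1)^4N$ for integers $r\geq 0$. In particular, $G$ is virtually cyclic or acylindrically hyperbolic.
\end{thmB}

The last sentence follows, as in \cite{Martin}, from the criterion of Bestvina--Bromberg--Fujiwara \cite[Theorem H]{BBF}: a group acting on a geodesic metric space with a strongly contracting element that satisfies the WPD condition is virtually cyclic or acylindrically hyperbolic.\\

Let us compare our argument with the earlier ones. Martin fills the quadrangle $x,y,hy,hx$ with a disc diagram, controls it through the Gau\ss--Bonnet formula, and analyses its flat pieces case by case. The shortest previous proof that we know of is that of Genevois, and we borrow its guiding idea: one should pass through the common stabiliser of two distant hyperplanes, which is elliptic, and apply the pigeonhole principle to images of hyperplanes. In \cite{GenevoisConing}, ellipticity comes from combinatorial projections and from a characterisation of hyperbolicity by grids of hyperplanes, itself proved with disc diagrams. The pigeonhole principle is applied to partially defined maps, because each element of $S_r(x,y)$ may lose some of the hyperplanes separating $x$ from $y$. Genevois also characterised WPD contracting isometries by pairs of hyperplanes \cite{GenevoisCriteria}, building on his description of contracting isometries in \cite{GenevoisContracting}; see Chatterji--Martin \cite{ChatterjiMartin} for a related criterion.

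Two observations allow us to do without these tools.
\begin{itemize}
\item A hyperplane that separates the \textit{balls} of radius $r$ around $x$ and $y$ is lost by no element of $S_r(x,y)$, and its image is determined, up to $D(2r+1)$ choices, by its distance to $x$. We can therefore fix two hyperplanes in advance. This step uses no hyperbolicity and no comparison between $[x,y]$ and its translates.
\item If an isometry preserves two distant convex sets, then a segment joining them and its image are opposite sides of a quadrilateral whose other sides lie in these sets. Ellipticity then follows at once from the definition of hyperbolicity.
\end{itemize}
The other ingredients are standard. Dilworth's theorem was applied to separating hyperplanes in \cite{BCGNW}, counts of hyperplanes in a similar spirit occur in the study of contact graphs \cite{BHS,GenevoisCriteria}, and Lemma \ref{lem:image} is the well-known bounded geodesic image property \cite{BestvinaFujiwara,ACT}. No result of \cite{Martin,GenevoisConing,GenevoisCriteria,GenevoisContracting,ChatterjiMartin} is used.

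The article is organised as follows. Section \ref{sec:prelim} collects the basic facts that we need, Section \ref{sec:count} contains the count, and Section \ref{sec:proofs} derives both theorems from it.

\section{Preliminaries on CAT(0) cube complexes}\label{sec:prelim}

From now on, $X$ is a CAT(0) cube complex of finite dimension $D\geq 1$, on which a group $G$ acts. It need not be locally finite. We write $[x,y]$ for the geodesic segment from $x$ to $y$, and $\Stab(Y)$ for the setwise stabiliser in $G$ of a subset $Y$.

\subsection{Convexity and hyperplanes}

The space $X$ is complete \cite[I.7.19]{BridsonHaefliger}. Hence every group of isometries of $X$ with a bounded orbit fixes a point \cite[II.2.8]{BridsonHaefliger}. If $Y\subset X$ is non-empty, closed and convex, then each point of $X$ has a unique closest point in $Y$, and $d(\cdot,Y)$ is a convex function \cite[II.2.4, II.2.5]{BridsonHaefliger}.

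Hyperplanes are regarded as unions of midcubes. We use the following classical facts, see \cite[Section 4]{Sageev} and \cite[Section 2]{CapraceSageev}.
\begin{itemize}
\item[(H1)] A hyperplane $H$ is closed and convex, and $X\setminus H$ has two components, the \textit{sides} of $H$. We say that $H$ \textit{separates} two points if they lie in different sides.
\item[(H2)] The number of hyperplanes separating two vertices is their distance in the $1$-skeleton.
\item[(H3)] A family of pairwise intersecting hyperplanes has at most $D$ members. In particular, at most $D$ hyperplanes meet a given cube.
\item[(H4)] Disjoint hyperplanes are at distance at least $1$. (A point at distance less than $1/2$ from two hyperplanes lies in a cube crossed by both.)
\end{itemize}

\subsection{Chains}

Let $\cW(x,y)$ be the set of hyperplanes separating two points $x,y\in X$. By convexity, each of them meets $[x,y]$ in a single sub-segment, possibly a point. For $H,H'\in\cW(x,y)$, write $H<H'$ if they are disjoint and $[x,y]$ meets $H$ first. In that case $H$ lies in the side of $H'$ containing $x$, and $H'$ lies in the side of $H$ containing $y$. So $H<H'<H''$ places $H$ and $H''$ in different sides of $H'$, and $<$ is a partial order.

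\begin{definition}[chain]
A \textit{chain} is a totally ordered subset $H_0<H_1<\cdots<H_n$ of $\cW(x,y)$.
\end{definition}

A path from $x$ to $H_j$ has to cross all the earlier members of the chain. The same holds for a path from $H_i$ to $H_j$ and the intermediate members, and for a path from $y$ to $H_i$ and the later members. Thus (H4) gives, for $i\leq j$,
\begin{equation}\label{eq:chain}
d(H_i,H_j)\geq j-i,\qquad d(x,H_j)-d(x,H_i)\geq j-i,\qquad d(y,H_i)-d(y,H_j)\geq j-i.
\end{equation}

\begin{lem}\label{lem:chains}
The set $\cW(x,y)$ has at least $d(x,y)-3D$ elements, and it is a union of at most $D$ chains.
\end{lem}

\begin{proof}
Choose cubes containing $x$ and $y$, and vertices $x',y'$ of these cubes within $D/2$ of $x,y$ respectively. The sets $\cW(x,y)$ and $\cW(x',y')$ differ only by hyperplanes meeting one of the two cubes. By (H2) and (H3), $\cW(x,y)$ is therefore finite, with at least $d(x',y')-2D\geq d(x,y)-3D$ elements.

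Incomparable hyperplanes intersect, so antichains have at most $D$ elements by (H3). Dilworth's theorem \cite{Dilworth} states that a finite poset with this property is a union of at most $D$ chains.
\end{proof}

\section{Coarse stabilisers and hyperplanes}\label{sec:count}

The following lemma replaces coarse stabilisers by subgroups. It requires no assumption on the action.

\begin{lem}\label{lem:count}
Let $x,y\in X$ and $r\geq 0$. Suppose that each of the hyperplanes $H_1,\ldots,H_k$ separates $x$ from $y$ and is at distance more than $r$ from both. Then $S_r(x,y)$ is covered by at most $D^k(2r+1)^k$ left cosets of $\Stab(H_1)\cap\cdots\cap\Stab(H_k)$.
\end{lem}

\begin{proof}
Let $H$ be one of the $H_i$ and let $h\in S_r(x,y)$. The points $h^{-1}x$ and $h^{-1}y$ are within $r$ of $x$ and $y$, so $H$ separates them too. In other words, $hH\in\cW(x,y)$. Moreover,
$$d(x,hH)=d(h^{-1}x,H)\in[\,d(x,H)-r,\ d(x,H)+r\,].$$
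By \eqref{eq:chain}, a chain has at most $2r+1$ members whose distance to $x$ lies in this interval. By Lemma \ref{lem:chains}, there are thus at most $D(2r+1)$ possibilities for $hH$. Finally, the tuple $(hH_1,\ldots,hH_k)$ determines the coset of $h$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

It remains to find hyperplanes as in Lemma \ref{lem:count} whose common stabiliser fixes two suitable points.

\subsection{Proof of Theorem A}

Assume that $X$ is $\delta$-hyperbolic, meaning that each side of a geodesic triangle lies within $\delta$ of the union of the other two. Each side of a geodesic quadrilateral then lies within $2\delta$ of the union of the other three.

\begin{lem}\label{lem:elliptic}
If $A$ and $B$ are hyperplanes with $d(A,B)>4\delta$, then $K:=\Stab(A)\cap\Stab(B)$ fixes a point of $A$ and a point of $B$.
\end{lem}

\begin{proof}
Pick $a\in A$ and $b\in B$. By continuity, some $z\in[a,b]$ is equidistant from $A$ and $B$, hence at distance more than $2\delta$ from both. For $k\in K$, the quadrilateral $a,b,kb,ka$ has its side $[a,ka]$ in $A$ and its side $[b,kb]$ in $B$. So $z$ is within $2\delta$ of the side $[ka,kb]$, which contains $kz$, and
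$$d(z,kz)\leq 2\delta+d(a,b).$$
Having a bounded orbit, $K$ fixes a point of $X$. It then fixes the closest points to it in $A$ and in $B$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $r\geq 0$ be an integer and suppose that $d(x,y)\geq D(2r+\ell+4)$. By Lemma \ref{lem:chains}, $\cW(x,y)$ contains a chain $H_0<\cdots<H_{2r+\ell}$. Set $A:=H_r$ and $B:=H_{r+\ell}$. Since $d(x,H_0)$ and $d(y,H_{2r+\ell})$ are positive, \eqref{eq:chain} shows that $A$ and $B$ are at distance more than $r$ from $x$ and $y$, and that $d(A,B)\geq\ell>\max(L,4\delta)$.

By Lemma \ref{lem:elliptic}, the group $\Stab(A)\cap\Stab(B)$ fixes two points at distance at least $L$, so it has at most $N$ elements. Lemma \ref{lem:count} now gives $|S_r(x,y)|\leq D^2(2r+1)^2N$.
\end{proof}

\subsection{Strongly contracting orbits}

We no longer assume that $X$ is hyperbolic. Let $g\in G$ be strongly contracting, let $O=\langle g\rangle o$ be an orbit as in the definition, and write $o_j:=g^jo$. A bounded set contains $o_j$ for only finitely many $j$, so the set $\pi(x)$ of closest points to $x$ in $O$ is non-empty. For $Y\subset X$, put $\pi(Y):=\bigcup_{y\in Y}\pi(y)$. Note that $\pi$ commutes with $g$ and takes bounded sets to bounded sets. Fix $C>0$ such that $\diam\pi(B)\leq C$ for every ball $B$ disjoint from $O$.

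The next lemma will play the role of thin quadrilaterals. We include its proof for completeness.

\begin{lem}\label{lem:image}
If every point of a geodesic segment $\sigma$ is at distance more than $C$ from $O$, then $\diam\pi(\sigma)\leq 8C$.
\end{lem}

\begin{proof}
Let $z,w\in\sigma$, and let $\Delta$ be the distance between a point of $\pi(z)$ and a point of $\pi(w)$. Then $d(z,w)\leq d(z,O)+\Delta+d(w,O)$. Hence the closed balls of radii $d(z,O)-C$ and $d(w,O)-C$ around $z$ and $w$ cover all of $[z,w]$, except for a sub-segment of length at most $\Delta+2C$. Cover the latter by at most $\frac{\Delta}{2C}+2$ closed balls of radius $C$ centred on $\sigma$. All these balls are disjoint from $O$, and consecutive ones intersect. Thus $\Delta\leq C\left(\frac{\Delta}{2C}+4\right)$, that is, $\Delta\leq 8C$.
\end{proof}

\subsection{Proof of Theorem B}

Suppose in addition that $g$ satisfies the weak WPD condition with constants $m,N$, and fix an integer $r\geq 0$. We will apply Lemma \ref{lem:count} to four translates of a single hyperplane.

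\medskip
\textbf{Step 1.} \textit{There is a hyperplane $H$, with sides $H^+$ and $H^-$, such that $d(o_j,H)\to\infty$ as $|j|\to\infty$, and $o_{\pm j}\in H^\pm$ for all large $j$.}

A cellular isometry of a CAT(0) polyhedral complex with finitely many shapes of cells either fixes a point or translates a geodesic line \cite{Bridson}. So there are a geodesic $\lambda:\bbR\to X$ and $\tau>0$ with $g\lambda(t)=\lambda(t+\tau)$ for all $t$. By Lemma \ref{lem:chains}, some hyperplane $H$ separates two points $\lambda(s),\lambda(s')$ with $s<s'$. The convex function $t\mapsto d(\lambda(t),H)$ is positive at $s$ and $s'$ and vanishes somewhere in between. It is therefore positive outside $[s,s']$ and tends to infinity as $|t|\to\infty$. In particular, the two ends of $\lambda$ lie in different sides of $H$. Since $d(o_j,\lambda(j\tau))$ does not depend on $j$, the claim follows.

\medskip
\textbf{Step 2.} \textit{Let $Y$ be the closed $r$-neighbourhood of $H$. The sets $Y_R:=\{y\in Y~|~d(y,O)\leq R\}$, $R\geq 0$, and the set $\pi(Y)$ are bounded.}

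By Step 1, only finitely many $o_j$ lie within $R+r$ of $H$, so $Y_R$ is bounded. Choose $a\in H$ and a closed ball $B$ around $a$ whose interior contains $Y_C$. Let $y\in Y\setminus B$. As $Y$ is convex, the part of $[a,y]$ going from the boundary of $B$ to $y$ lies in $Y\setminus Y_C$. By Lemma \ref{lem:image}, $\pi(y)$ is within $8C$ of the bounded set $\pi(B)$. Hence $\pi(Y)$ is bounded.

\medskip
\textbf{Step 3.} \textit{For some $n\geq 1$, the group $K:=\Stab(H)\cap\Stab(g^nH)$ fixes a point $p$.}

Since $\pi(H)$ is bounded, we can choose $n$ so that $\pi(H)$ and $\pi(g^nH)=g^n\pi(H)$ are more than $8C$ apart. For $k\in K$, the segment $k[a,g^na]$ joins $H$ to $g^nH$, so it comes within $C$ of $O$ by Lemma \ref{lem:image}. Thus $ka\in Y_R$ for $R:=C+d(a,g^na)$. The orbit $Ka$ is bounded by Step 2, and $K$ fixes a point.

\medskip
\textbf{Step 4.} \textit{Conclusion.}

The common stabiliser of the hyperplanes
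$$H,\qquad g^nH,\qquad g^mH,\qquad g^{m+n}H$$
is $K\cap g^mKg^{-m}$. It fixes both $p$ and $g^mp$, so it has at most $N$ elements.

By Steps 1 and 2, there is an integer $c\geq 0$ such that $o_{\pm j}\in H^\pm\setminus\pi(Y)$ for all $j\geq c$. If $o_j\in\pi(z)$, then $o_j$ is also a closest point of $O$ to every point of $[z,o_j]$. For $|j|\geq c$, this segment must then avoid $Y$. We obtain:
\begin{equation}\label{eq:sides}
\mbox{if } j\geq c \mbox{ and } o_{\pm j}\in\pi(z), \mbox{ then } z\in H^\pm \mbox{ and } d(z,H)>r.
\end{equation}

Set $m(r):=2c+m+n$. Let $x$ be any point of $X$, and let $y:=g^{m(r)}x$. Translating $x$ and $y$ by a power of $g$ conjugates $S_r(x,y)$, so we may assume that $o_{-c}\in\pi(x)$, and hence $o_{c+m+n}\in\pi(y)$. For $0\leq i\leq m+n$, we can apply \eqref{eq:sides} to $g^{-i}x$ and to $g^{-i}y$. It shows that $g^iH$ separates $x$ from $y$ and is at distance more than $r$ from both. Lemma \ref{lem:count}, applied to the four hyperplanes above, gives
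$$|S_r(x,g^{m(r)}x)|\leq D^4(2r+1)^4N.$$
As $m(r)$ does not depend on $x$, this proves Theorem B. \qed

\begin{rmk}
In each proof, the weak hypothesis serves only to bound the order of one subgroup fixing two points. For instance, for an \textit{arbitrary} action on a $\delta$-hyperbolic CAT(0) cube complex and integers $r\geq 0$ and $\ell>4\delta$, we have shown the following: if $d(x,y)\geq D(2r+\ell+4)$, then $S_r(x,y)$ is covered by at most $D^2(2r+1)^2$ left cosets of the pointwise stabiliser of two points at distance at least $\ell$. If such stabilisers are merely assumed to be finite, then so are these coarse stabilisers.
\end{rmk}

\end{document}
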